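\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Free}{\mathbb F}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Lb}{\mathcal L}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\X}{\mathcal X}
\newcommand*{\Rel}{\mathcal R}
\newcommand*{\vN}{\mathfrak M}
\newcommand*{\id}{\mathrm{id}}
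\newcommand*{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\onto}{\twoheadrightarrow}

\begin{document}
\title[Rigidity of crossed-product functors]{Iterated crossed products, Mansfield's imprimitivity and rigidity of crossed-product functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximal and the reduced crossed products are the only families of Morita compatible crossed-product functors for which a crossed product by $G\times H$ can be formed one factor at a time. As applications, we show that no exotic family of correspondence functors satisfies Green's decomposition theorem or the theorem of Buss and Echterhoff on iterated fixed-point algebras, and that the crossed product of Baum, Guentner and Willett is not compatible with direct products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

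The purpose of this paper is to determine all crossed-product constructions that can be carried out in stages. For a closed normal subgroup $N$ of a locally compact group $G$ and a $G$-algebra $A$, Green's decomposition theorem
\begin{equation}\label{eq:Green}
A\rtimes_\mu G\cong (A\rtimes_\mu N)\rtimes_\mu (G,N)
\end{equation}
describes the crossed product by $G$ through crossed products by $N$ and $G/N$. It holds for the maximal norm $\mu=u$ (\cite{Green}) and for the reduced norm $\mu=r$ (\cite{KW}), and it is the starting point of the Mackey--Green machine. In \cite{BE-Mansfield} Buss and Echterhoff deduced from it an isomorphism $(A^N_\mu)^{G/N}_\mu\cong A^G_\mu$ for the generalized fixed-point algebras of weakly proper actions. This gave them a single proof of the reduced and the maximal version of Mansfield's Imprimitivity Theorem (\cite{Mansfield,KQ}).

Fixed-point algebras and Landstad duality make sense for many \emph{exotic} norms lying between $\|\cdot\|_r$ and $\|\cdot\|_u$ (see \cite{BE-exotic}). Nevertheless, the results just mentioned are proved only for $\mu=u$ and $\mu=r$. The reason is a problem pointed out in \cite[\S3]{BE-Mansfield}: how should the norms for $N$, $G$ and $G/N$ be chosen so that \eqref{eq:Green} holds?

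This problem gained weight when Baum, Guentner and Willett \cite{BGW} reformulated the Baum--Connes conjecture in terms of the smallest exact and Morita compatible crossed-product functor $\rtimes_\E$, since permanence arguments for group extensions rest on \eqref{eq:Green}. Many exotic functors are known by now (\cite{BG,KLQ,BEW,BEW-inj,KSSS}), and the free group $\Free_2$ alone has uncountably many Morita compatible ones (\cite{Okayasu,BEW}). Ways of transferring functors from one group to another are studied in \cite{BEW-survey,BEW-min,BEW-inj}, and the composition of a functor with the crossed product by $\Z$ is used in \cite{ABES}. To our knowledge, it has remained open whether any exotic family satisfies \eqref{eq:Green}.

We shall see that none does, and that the obstruction already occurs for direct products. We work with second countable groups and separable algebras. Functors $\rtimes_\mu$ for $G$ and $\rtimes_\nu$ for $H$ are said to \emph{commute} if $(A\rtimes_\mu G)\rtimes_\nu H=(A\rtimes_\nu H)\rtimes_\mu G$ for all $G\times H$-algebras $A$. Our main results are the following.
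\begin{enumerate}
\item Suppose that a Morita compatible crossed-product functor is given for every locally compact group, or just for every countable discrete group, and that
\[(A\rtimes_\mu G)\rtimes_\mu H=A\rtimes_\mu(G\times H)=(A\rtimes_\mu H)\rtimes_\mu G\]
always holds. Then \emph{either all these functors are maximal or all are reduced} (Theorem~\ref{thm:rigidity}). Morita compatibility cannot be omitted.
\item A single group suffices as a test. Let $\rtimes_\nu$ be any correspondence functor for any non-exact discrete group $H$, and let $\rtimes_\mu$ be a correspondence functor for a locally compact group $G$ which commutes with it. Then $\mu=u$ if $\rtimes_\nu$ is exact, and $\mu=r$ otherwise (Theorem~\ref{thm:dichotomy}). No exact discrete group can serve as such a test (Corollary~\ref{cor:exact-groups}).
\end{enumerate}
It follows that the two classical crossed products are characterized, among families of correspondence functors, by each of the following: Green's decomposition, the theorem on iterated fixed-point algebras, and Mansfield's theorem together with duality for restricted coactions (Theorem~\ref{thm:equivalences}). It also follows that \eqref{eq:Green} fails for $\rtimes_\E$ on $\Free_2\times H$, for every non-exact discrete group $H$ (Corollary~\ref{cor:BGW}).

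The paper is organized as follows. After the preliminaries in \S\ref{sec:prel}, we show in \S\ref{sec:exact} that a non-exact correspondence functor can only commute with reduced crossed products. Exact functors are treated in \S\ref{sec:maximal}. There we pass to von Neumann algebras and use theorems of Elek \cite{Elek} and of Bowen, Hoff and Ioana \cite{BHI} to find a free group inside a suitable measure-preserving action of a non-exact group. The rigidity theorem and its applications are given in \S\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prel}

In this section we set up our notation and collect the facts on crossed-product functors that we need. Our main reference is \cite{BEW}. All groups are locally compact and second countable. A \emph{$G$-algebra} is a separable $C^*$-algebra with a strongly continuous $G$-action. Hilbert spaces and Hilbert modules are separable, and $\otimes$ denotes the minimal tensor product.

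A \emph{crossed-product functor} $\rtimes_\mu$ for $G$ assigns to each $G$-algebra $A$ the completion $A\rtimes_\mu G$ of $C_c(G,A)$ in a $C^*$-norm with $\|\cdot\|_r\le\|\cdot\|_\mu\le\|\cdot\|_u$, in such a way that equivariant $*$-homomorphisms $\phi$ induce $*$-homomorphisms $\phi\rtimes G\colon f\mapsto\phi\circ f$ of the completions. It is \emph{exotic} if $\mu\neq u,r$. We call a covariant representation $(\pi,U)$ of $A$ \emph{$\mu$-continuous} if $\pi\rtimes U$ factors through $A\rtimes_\mu G$. This property passes to subrepresentations, to direct sums and to pull-backs along equivariant $*$-homomorphisms. Recall that $\|\cdot\|_u=\|\cdot\|_r$ for algebras of the form $C_0(X)\otimes A$ with $X$ a proper $G$-space.

An equivariant \emph{correspondence} from $A$ to $B$ is a $G$-equivariant Hilbert $B$-module $\X$ with an equivariant $*$-homomorphism $A\to\Lb(\X)$. It induces covariant representations of $B$ on $\Hi$ to covariant representations of $A$ on $\X\otimes_B\Hi$. The functor $\rtimes_\mu$ is a \emph{correspondence functor} if induction always preserves $\mu$-continuity. It is \emph{Morita compatible} if this holds for equivariant imprimitivity bimodules $\X$, that is, if equivariant Morita equivalences descend to the $\mu$-crossed products (this is the strong form of Morita compatibility in \cite{BEW}). The functors $\rtimes_u$, $\rtimes_r$ and $\rtimes_\E$, as well as the functors attached in \cite{KLQ} to ideals of the Fourier--Stieltjes algebra, are correspondence functors by \cite{BEW}.

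\begin{lemma}\label{lem:basic}
Let $\rtimes_\mu$ be a correspondence functor for $G$.
\begin{enumerate}
\item Every equivariant completely positive map $\phi\colon A\to B$ induces a bounded map $\phi\rtimes G\colon A\rtimes_\mu G\to B\rtimes_\mu G$.
\item If the trivial representation of $G$ is $\mu$-continuous for $A=\C$, then $\mu=u$.
\item Let $(\pi,U)$ be a $\mu$-continuous representation of $A$, and let $\pi_0$ be a representation on $\Hi_0$ of an algebra $D$ with trivial action. Then the representation $(\pi_0\otimes\pi,1\otimes U)$ of $D\otimes A$ is $\mu$-continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is part of \cite[Theorem 4.9]{BEW}; it follows by inducing along the Stinespring module of $\phi$, which is separable. For (2), view a covariant representation of $A$ as a correspondence from $A$ to $\C$ and induce the trivial representation. For (3), induce along $\Hi_0\otimes A$.
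\end{proof}

A functor is \emph{exact} if it preserves short exact sequences. A correspondence functor $\rtimes_\mu$ preserves inclusions of ideals. Hence it is exact if and only if a covariant representation of a quotient $A/J$ is $\mu$-continuous as soon as its pull-back to $A$ is. The group $G$ is exact if $\rtimes_r$ is exact. Since $\rtimes_r$ preserves all inclusions, it makes no difference here that we only consider separable algebras. For the existence of non-exact discrete groups, due to Gromov, we refer to \cite{Osajda}.

Now let $\rtimes_\mu$ and $\rtimes_\nu$ be functors for $G$ and $H$, and let $A$ be a $G\times H$-algebra. By functoriality $H$ acts on $A\rtimes_\mu G$, and $(A\rtimes_\mu G)\rtimes_\nu H$ is a quotient of $A\rtimes_u(G\times H)$. A covariant representation $(\pi,U,V)$ factors through this quotient if and only if $(\pi,U)$ is $\mu$-continuous and $(\pi\rtimes U,V)$ is a $\nu$-continuous representation of $A\rtimes_\mu G$.

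\begin{definition}
We say that $\rtimes_\mu$ and $\rtimes_\nu$ \emph{commute} if $(A\rtimes_\mu G)\rtimes_\nu H$ and $(A\rtimes_\nu H)\rtimes_\mu G$ are the same quotient of $A\rtimes_u(G\times H)$ for every $G\times H$-algebra~$A$.
\end{definition}

For later use we note that a correspondence functor $\rtimes_\mu$ always admits a canonical surjection
\begin{equation}\label{eq:one-sided}
(A\rtimes_rH)\rtimes_\mu G\onto(A\rtimes_\mu G)\rtimes_rH.
\end{equation}
Indeed, if $\pi\rtimes U$ is a faithful representation of $A\rtimes_\mu G$, then the associated regular representation of the right hand side is induced from $(\pi,U)$ along the $G$-equivariant correspondence $L^2(H,A)$ from $A\rtimes_rH$ to $A$.

\section{Commuting functors and exactness}\label{sec:exact}

In this section $G$ and $H$ are arbitrary groups, and $\rtimes_\mu$ and $\rtimes_\nu$ are correspondence functors for $G$ and $H$, respectively. We first show that non-exactness of $\rtimes_\nu$ and the inequality $\mu\neq r$ can both be detected on algebras of sequences. In the first case we find an element which vanishes at infinity, and in the second an element which vanishes in every coordinate. Their product will distinguish the two iterated crossed products. Groups act on sequences coordinatewise, and $\ev_n$ denotes evaluation at $n\in\N$.

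\begin{lemma}\label{lem:z}
Suppose that $\rtimes_\nu$ is not exact. Then there are an $H$-algebra $B$, an $H$-algebra $D\sbe\ell^\infty(\N,B)$ containing $I:=c_0(\N,B)$, a $\nu$-continuous representation $(\sigma,V)$ of $B$ with a vector $\xi$, and a positive element $z\in D\rtimes_uH$ such that:
\begin{enumerate}
\item the image of $z$ in $(D/I)\rtimes_\nu H$ is zero;
\item the functionals $\omega_n(x):=\langle\xi,((\sigma\circ\ev_n)\rtimes V)(x)\xi\rangle$ on $D\rtimes_uH$ converge pointwise to a functional $\omega$ with $\omega(z)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are an $H$-algebra $(B,\beta)$, an equivariant quotient map $q\colon B\to B/J$ and a covariant representation $(\dot\sigma,V)$ of $B/J$ which is not $\nu$-continuous, while $(\sigma,V):=(\dot\sigma\circ q,V)$ is. By \cite[Lemma 1.4]{Kasparov}, the ideal $J$ has an approximate unit $(f_n)$ with $\|\beta_t(f_n)-f_n\|\to0$ uniformly on compact subsets of $H$. Put
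\[\theta(b):=\big((1-f_n)b(1-f_n)\big)_n\quad\text{for }b\in B.\]
Then $\theta$ is completely positive and $\theta(J)\sbe I$. Moreover, $t\mapsto\beta_t(\theta(b))$ is norm continuous, and $\beta_t(\theta(b))-\theta(\beta_t(b))\in I$. So $\theta(B)$ and $I$ generate an $H$-algebra $D$, and $\theta$ induces an equivariant completely positive map $\dot\theta\colon B/J\to D/I$.

The limit $\ell(d+I):=\lim_nq(d_n)$ exists for all $d\in D$, since it exists for the generators. It defines an equivariant $*$-homomorphism $\ell\colon D/I\to B/J$ with $\ell\circ\dot\theta=\id$. If the representation $(\dot\sigma\circ\ell,V)$ of $D/I$ were $\nu$-continuous, then so would be $(\dot\sigma,V)$, by Lemma~\ref{lem:basic}(1). Hence its pull-back $\Pi$ to $D\rtimes_uH$ does not vanish on the kernel of $D\rtimes_uH\to(D/I)\rtimes_\nu H$. Choose a positive element $z$ of this kernel and a vector $\xi$ with $\langle\xi,\Pi(z)\xi\rangle=1$. Since $\sigma(d_n)\to\dot\sigma(\ell(d+I))$ in norm for all $d\in D$, the $\omega_n$ converge pointwise to $\omega:=\langle\xi,\Pi(\cdot)\xi\rangle$.
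\end{proof}

For a $G$-algebra $(A,\alpha)$ we equip $C_0(G,A)$ with the action $\tau\otimes\alpha$, where $\tau$ denotes left translation.

\begin{lemma}\label{lem:y}
Suppose that $A\rtimes_\mu G\neq A\rtimes_rG$. Then there are a $G$-algebra $C\sbe\ell^\infty(\N,C_0(G,A))$ containing $c_0(\N,C_0(G,A))$ and a positive element $y\in C\rtimes_uG$ such that:
\begin{enumerate}
\item $(\ev_n\rtimes G)(y)=0$ in $C_0(G,A)\rtimes_uG$ for all $n$;
\item $\chi(c):=\lim_nc_n(e)$ defines an equivariant $*$-homomorphism $\chi\colon C\to A$, and $(\chi\rtimes G)(y)$ is nonzero in $A\rtimes_\mu G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi\in C_c(G)$ be a probability density, and let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $G$. The functions $k_n:=\varphi*1_{K_n}\in C_c(G)$ take values in $[0,1]$, converge pointwise to $1$, and satisfy $\|\tau_s(k_n)-k_n\|_\infty\le\|\tau_s(\varphi)-\varphi\|_1$. Therefore $c_0(\N,C_0(G,A))$ and the sequences $(\tau_s(k_n)\otimes a)_n$, with $s\in G$ and $a\in A$, generate a $G$-algebra $C$. Every $c\in C$ converges pointwise on $G$ to a constant function. Hence $\chi$ is well defined and equivariant.

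For $f\in C_c(G,A)$ define $\tilde f\in C_c(G,C)$ by $\tilde f(s):=(k_n\otimes f(s))_n$. Then $\chi\circ\tilde f=f$. The element $\ev_n\circ\tilde f$ is the product of $k_n$ with the image of $f$ under $A\rtimes_rG\to\M(C_0(G,A)\rtimes_rG)$. Since $G$ acts properly on itself, we get
\[\|\ev_n\circ\tilde f\|_u=\|\ev_n\circ\tilde f\|_r\le\|f\|_r.\]
If $\chi\rtimes G\colon C\rtimes_uG\to A\rtimes_\mu G$ vanished on the ideal $\bigcap_n\ker(\ev_n\rtimes G)$, it would follow that $\|f\|_\mu\le\sup_n\|\ev_n\circ\tilde f\|_u\le\|f\|_r$ for all $f$, contrary to our assumption. So this ideal contains a positive element $y$ as required.
\end{proof}

\begin{theorem}\label{thm:reduced}
Let $\rtimes_\mu$ and $\rtimes_\nu$ be commuting correspondence functors for $G$ and $H$. If $\rtimes_\nu$ is not exact, then $\mu=r$.
\end{theorem}
\begin{proof}
Suppose that $A\rtimes_\mu G\ne A\rtimes_rG$ for some $A$, and use the notation of the two lemmas. Let $W\sbe\ell^\infty(\N,C_0(G,A)\otimes B)$ be the closed linear span of the sequences
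\[c\cdot d:=(c_n\otimes d_n)_n,\qquad c\in C,\ d\in D.\]
This is an equivariant quotient of the $G\times H$-algebra $C\otimes_{\max}D$. We use the same dot for the images of elementary tensors under the induced $*$-homomorphisms
\begin{gather*}
(C\rtimes_uG)\otimes_{\max}D\to W\rtimes_uG,\qquad C\otimes_{\max}(D\rtimes_uH)\to W\rtimes_uH,\\
(C\rtimes_uG)\otimes_{\max}(D\rtimes_uH)\to W\rtimes_u(G\times H).
\end{gather*}
We compute the image of $y\cdot z$ in both iterated crossed products.

The map $L\colon D\to W\rtimes_\mu G$, $L(d):=y\cdot d$, is completely positive and $H$-equivariant. Let $\iota_n\colon C_0(G,A)\otimes B\to W$ be the inclusion of the $n$th coordinate. If $d\in I$ is supported in this coordinate, then
\[y\cdot d=(\iota_n\rtimes G)\big((\ev_n\rtimes G)(y)\otimes d_n\big)=0.\]
Thus $L$ factors through $D/I$. By Lemma~\ref{lem:basic}(1), the map $x\mapsto y\cdot x$ from $D\rtimes_uH$ to $(W\rtimes_\mu G)\rtimes_\nu H$ factors through $(D/I)\rtimes_\nu H$. Hence $y\cdot z$ vanishes in $(W\rtimes_\mu G)\rtimes_\nu H$.

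On the other hand, evaluation at $n\in\N$ and $e\in G$ is an $H$-equivariant $*$-homomorphism $W\to A\otimes B$, where $H$ acts trivially on $A$. Compose it with $(\pi_0\otimes\sigma,1\otimes V)$ for a faithful representation $\pi_0$ of $A$. By Lemma~\ref{lem:basic}(3) this gives a representation of $W\rtimes_\nu H$. Slicing with the vector functional of $\xi$, we obtain completely positive maps $\Theta_n\colon W\rtimes_\nu H\to A$ of norm at most $\|\xi\|^2$ with
\[\Theta_n(c\cdot x)=\omega_n(x)\,c_n(e)\quad\text{for all }c\in C,\ x\in D\rtimes_uH.\]
The elements $c\cdot x$ span a dense subspace. So the $\Theta_n$ converge pointwise to a completely positive map $\Theta$ with $\Theta(c\cdot x)=\omega(x)\chi(c)$, and this formula shows that $\Theta$ is $G$-equivariant. By Lemma~\ref{lem:basic}(1) it induces a bounded map $(W\rtimes_\nu H)\rtimes_\mu G\to A\rtimes_\mu G$, which sends $y\cdot z$ to $\omega(z)(\chi\rtimes G)(y)\neq0$. Thus $y\cdot z$ does not vanish in $(W\rtimes_\nu H)\rtimes_\mu G$, and the functors do not commute.
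\end{proof}

\section{Non-exact groups and the maximal crossed product}\label{sec:maximal}

We now turn to exact functors. For these, $\mu$-continuity of a representation only depends on the von Neumann algebra that it generates, which allows us to work with measurable actions.

Let $U$ be a unitary representation of $G$ on $\Hi$ which normalizes a von Neumann algebra $\vN\sbe\Lb(\Hi)$. By a \emph{$G$-subalgebra} of $\vN$ we mean a separable invariant $C^*$-subalgebra on which $\Ad U$ is strongly continuous. Convolution with functions in $C_c(G)$ shows that weakly dense $G$-subalgebras exist. We call the pair $(\vN,U)$ \emph{$\mu$-continuous} if $(\id_B,U)$ is $\mu$-continuous for every $G$-subalgebra $B\sbe\vN$. We write $\vN\vee U$ for the von Neumann algebra generated by $\vN$ and $U(G)$.

The first part of the next lemma is a separable variant of a result on biduals due to Buss, Echterhoff and Willett (\cite[Theorem 3.5]{BEW-min}).

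\begin{lemma}\label{lem:closure}
Let $\rtimes_\mu$ be an exact correspondence functor for $G$.
\begin{enumerate}
\item If $(\pi,U)$ is a nondegenerate $\mu$-continuous representation of $(A,\alpha)$, then $(\pi(A)'',U)$ is $\mu$-continuous.
\item Suppose that $\rtimes_\mu$ commutes with a functor $\rtimes_\nu$ for $H$, and let $U$ and $V$ be commuting representations of $G$ and $H$ which normalize $\vN$. If $(\vN,U)$ is $\mu$-continuous and $(\vN\vee U,V)$ is $\nu$-continuous, then $(\vN\vee V,U)$ is $\mu$-continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $B\sbe\pi(A)''$ be a $G$-subalgebra. Consider the $C^*$-algebra of all $a\in\ell^\infty(\N,A)$ such that $s\mapsto\alpha_s(a)$ is norm continuous and $\pi(a_n)$ converges $*$-strongly to an element $\ell(a)\in B$. Then $\ell$ is an equivariant $*$-homomorphism. Given $b\in B$, Kaplansky's density theorem provides a bounded sequence $(a_n)$ with $\pi(a_n)\to b$ $*$-strongly. For $\varphi\in C_c(G)$ the sequence $\big(\int\varphi(s)\alpha_s(a_n)\,ds\big)_n$ lies in our algebra and has limit $\int\varphi(s)U_sbU_s^*\,ds$, by dominated convergence. So $\ell$ has dense range, and is therefore surjective.

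Restrict $\ell$ to a separable invariant subalgebra $P$ with $\ell(P)=B$. For $f\in C_c(G,P)$, the operator $(\ell\rtimes U)(f)$ is the strong limit of the operators $((\pi\circ\ev_n)\rtimes U)(f)$, whose norms are at most $\|f\|_\mu$. Hence $(\ell,U)$ is a $\mu$-continuous representation of $P$. By exactness, $(\id_B,U)$ is $\mu$-continuous.

For (2), choose a weakly dense $G\times H$-subalgebra $A\sbe\vN$. By assumption $(\id_A,U)$ is $\mu$-continuous. The image of $\id_A\rtimes U$ is an $H$-subalgebra of $\vN\vee U$, so $(\id_A,U,V)$ factors through $(A\rtimes_\mu G)\rtimes_\nu H=(A\rtimes_\nu H)\rtimes_\mu G$. Now apply (1) to the representation $(\id_A\rtimes V,U)$ of $A\rtimes_\nu H$.
\end{proof}

For the rest of this section $H$ is discrete. If $H$ acts on a standard $\sigma$-finite measure space $(\Omega,m)$ preserving $m$, we denote by $\kappa$ the Koopman representation of $H$ on $L^2(\Omega)$, and by $M$ the representation of functions by multiplication operators.

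\begin{lemma}\label{lem:commutant}
Let $\rtimes_\nu$ be a correspondence functor for $H$ such that $(L^\infty(\Omega),\kappa)$ is $\nu$-continuous. Let $(\psi,V)$ be a covariant representation of $L^\infty(\Omega)$ on $\Hi$ with $\psi$ normal and unital. Then $(\psi(L^\infty(\Omega))',V)$ is $\nu$-continuous.
\end{lemma}
\begin{proof}
Let $B$ be an $H$-subalgebra of $\psi(L^\infty(\Omega))'$, and let $\mathcal T$ be the space of bounded operators $L^2(\Omega)\to\Hi$ which intertwine $M$ and $\psi$. Their ranges span a dense subspace of $\Hi$ because $\psi$ is normal, and $\mathcal T^*\mathcal T\sbe L^\infty(\Omega)$ because $L^\infty(\Omega)$ is maximal abelian. The space $\mathcal T$ is stable under left multiplication by $B$, under $T\mapsto V_hT\kappa_h^*$, and under $(T_1,T_2,T_3)\mapsto T_1T_2^*T_3$. Choose a separable closed subspace $\X\sbe\mathcal T$ which is stable under these operations and whose ranges still span a dense subspace. Then $\X$ is an equivariant correspondence from $B$ to the $H$-subalgebra $E:=\overline{\operatorname{span}}\,\X^*\X$ of $L^\infty(\Omega)$. The unitary $T\otimes\xi\mapsto T\xi$ identifies the representation induced from $(\id_E,\kappa)$ with $(\id_B,V)$.
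\end{proof}

We need two results from the literature. For a finite symmetric set $S\sbe H$ and subsets $E\sbe Z\sbe H$, let $\partial_ZE$ be the set of all $h\in E$ such that $hS$ meets $Z\setminus E$.

A non-exact discrete group has a finitely generated non-exact subgroup, since exactness passes to directed unions, and the Cayley graph of this subgroup fails property A (\cite{HR,Ozawa,AD}). Elek proved that every uniformly locally amenable graph of bounded degree has property A (\cite[Theorem 1]{Elek}). Written out, this gives:
\begin{itemize}
\item[(E)] If $H$ is not exact, there are a finite symmetric set $S\sbe H$, an $\varepsilon>0$ and nonempty finite sets $Z_n\sbe H$ such that $|\partial_{Z_n}E|\ge\varepsilon|E|$ whenever $E\sbe Z_n$ and $|E|\le n$.
\end{itemize}

Next, let $\Rel$ be a countable measure-preserving equivalence relation on a standard probability space $X$. Its \emph{Bernoulli extension} is defined on the probability space of pairs $(x,\zeta)$ with $x\in X$ and $\zeta\in[0,1]^{[x]_\Rel}$. Two pairs $(x,\zeta)$ and $(x',\zeta')$ are equivalent if $(x,x')\in\Rel$ and $\zeta=\zeta'$. Bowen, Hoff and Ioana (\cite[Theorem A]{BHI}) proved the following extension of the Gaboriau--Lyons theorem \cite{GL}:
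\begin{itemize}
\item[(B)] If $\Rel$ is ergodic and not amenable, then its Bernoulli extension contains the orbits of a free measure-preserving action of $\Free_2$.
\end{itemize}

\begin{proposition}\label{prop:measure}
Let $H$ be a non-exact discrete group. Then there are a second countable locally compact $H$-space $\Omega$ with an invariant Radon measure $m$, a measure-preserving action of $\Free_\infty$ on a standard probability space $(Y,\eta)$, a Borel cocycle $c\colon\Free_\infty\times Y\to H$ and a Borel map $p\colon Y\to\Omega$ such that:
\begin{enumerate}
\item the representation $(M,\kappa)$ of $C_0(\Omega)$ on $L^2(\Omega,m)$ is $r$-continuous;
\item $p_*\eta\ll m$, and $p(wy)=c(w,y)p(y)$ for all $w\in\Free_\infty$ and $y\in Y$;
\item $c(w,y)\ne e$ whenever $w\neq e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$, $\varepsilon$ and $Z_n$ be as in (E). Let $\Omega_0\sbe\{0,1\}^H$ be the space of nonempty subsets of $H$, and put $\Omega:=\Omega_0\times[0,1]^H$, with $H$ acting by left translation on both factors. The set $X:=\{(Z,\theta)\in\Omega: e\in Z\}$ is compact and open, and $HX=\Omega$. Call an invariant Radon measure $m$ on $\Omega$ \emph{normalized} if $m(X)=1$. In this case $1_X$ is a cyclic unit vector for $(M,\kappa)$, and its state is given by
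\[\varphi_m(f\delta_h)=\int_{X\cap hX}f\,dm\qquad\text{for }f\in C_0(\Omega),\ h\in H.\]
So (1) holds for $m$ if and only if $\varphi_m(a)=0$, where $a$ is a fixed strictly positive element of the kernel of $C_0(\Omega)\rtimes_uH\to C_0(\Omega)\rtimes_rH$.

Let $m_n$ be the product of the measure $|Z_n|^{-1}\sum_{h\in H}\delta_{hZ_n}$ on $\Omega_0$ with Lebesgue measure on $[0,1]^H$. It is normalized and supported on the closed invariant set $\{hZ_n:h\in H\}\times[0,1]^H$, on which $H$ acts properly. Thus $\varphi_{m_n}(a)=0$. Since $m_n(hX)=1$ for all $h$ and $n$, a subsequence converges vaguely to a normalized measure $m_\infty$, and $\varphi_{m_\infty}(a)=0$. The measure $m_\infty$ is again a product with Lebesgue measure, so almost every point has trivial stabilizer. For each $k$, the condition that $|\partial_ZE|\ge\varepsilon|E|$ for all $E\sbe Z$ with $|E|\le k$ defines a closed subset of $\Omega$, which supports $m_n$ for $n\ge k$. Hence $m_\infty$-almost every point $(Z,\theta)$ satisfies
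\begin{equation}\label{eq:isoperimetric}
|\partial_ZE|\ge\varepsilon|E|\quad\text{for all finite }E\sbe Z.
\end{equation}

Let $\Rel$ be the restriction of the orbit equivalence relation to $X$. Normalized measures correspond bijectively to $\Rel$-invariant probability measures on $X$. The ergodic decomposition of $m_\infty|_X$ therefore writes $\varphi_{m_\infty}$ as an integral of states $\varphi_m$ with $m$ normalized and ergodic. Almost every component $m$ satisfies $\varphi_m(a)=0$ and is concentrated on points which have trivial stabilizer and satisfy \eqref{eq:isoperimetric}. We fix such an $m$.

We claim that $\Rel$ is not amenable with respect to $m$. Otherwise, by \cite{CFW}, it is almost everywhere an increasing union of finite Borel equivalence relations $\Rel_k$. Then the measure of
\[X_k:=\{x\in X: sx\in X\setminus[x]_{\Rel_k}\text{ for some }s\in S\}\]
tends to $0$. For almost every $x=(Z,\theta)\in X$, the map $h\mapsto h^{-1}x$ is a bijection from $Z$ onto $[x]_\Rel$. If it maps $E$ onto an $\Rel_k$-class, then it maps $\partial_ZE$ into $X_k$. By \eqref{eq:isoperimetric}, the set $X_k$ thus contains a proportion of at least $\varepsilon$ of almost every $\Rel_k$-class. Since $\Rel_k$ preserves $m$, we get $m(X_k)\geq\varepsilon$, a contradiction.

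Now let $(Y,\eta)$ be the space of the Bernoulli extension of $\Rel$, and let $p\colon Y\to X$ be the projection. Restrict the action given by (B) to a subgroup $\Free_\infty\sbe\Free_2$. As $H$ acts essentially freely on $\Omega$, the equation $p(wy)=c(w,y)p(y)$ defines a cocycle on an invariant conull subset of $Y$, to which we restrict. Item (3) holds because $\Free_\infty$ acts freely and $p$ is injective on each class of the Bernoulli extension.
\end{proof}

We can now prove the main result on commuting functors.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a non-exact discrete group, let $G$ be any locally compact group, and let $\rtimes_\nu$ and $\rtimes_\mu$ be commuting correspondence functors for $H$ and $G$, respectively. Then $\mu=u$ if $\rtimes_\nu$ is exact, and $\mu=r$ otherwise.
\end{theorem}
\begin{proof}
The second case is Theorem~\ref{thm:reduced}, so let $\rtimes_\nu$ be exact. Then $\nu\neq r$, since $H$ is not exact. By Theorem~\ref{thm:reduced} with the roles of the two groups exchanged, $\rtimes_\mu$ is exact as well.

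Take the data of Proposition~\ref{prop:measure} and a homomorphism $q\colon\Free_\infty\to G$ with dense range. Equip $H\times Y\times G$ with the product of counting measure, $\eta$ and left Haar measure. The measure-preserving action
\[w\cdot(h,y,g):=\big(h\,c(w,y)^{-1},\,wy,\,q(w)g\big)\]
of $\Free_\infty$ commutes with left translation by $H$ on the first factor and with right translation by $G$ on the last factor. By Proposition~\ref{prop:measure}(3), distinct points of an $\Free_\infty$-orbit have distinct first coordinates. Enumerate $H$, starting with $e$, and select from each orbit the point whose first coordinate comes first. This gives a Borel fundamental domain of the form $Y'\times G$ with $\{e\}\times Y\sbe Y'\sbe H\times Y$. We identify it with the orbit space, whose points we write as $[h,y,g]$.

On $\Hi:=L^2(Y')\otimes L^2(G)$ we obtain the Koopman representation $V$ of $H$ and the representation $U:=1\otimes\rho$ of $G$, where $\rho$ is the right regular representation. They commute and normalize $\vN:=L^\infty(Y'\times G)$. We check the hypotheses of Lemma~\ref{lem:closure}(2).

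The algebra $\vN$ is generated by a $G$-subalgebra $A_0\otimes C_0(G)$ with $A_0\sbe L^\infty(Y')$ unital, and all crossed-product norms for this subalgebra agree. So $(\vN,U)$ is $\mu$-continuous by Lemma~\ref{lem:closure}(1). The same lemma, applied to $\rtimes_\nu$ and to Proposition~\ref{prop:measure}(1), shows that $(L^\infty(\Omega),\kappa)$ is $\nu$-continuous. By Proposition~\ref{prop:measure}(2), the formula
\[\psi(f)[h,y,g]:=f(hp(y))\]
defines a normal unital $H$-equivariant $*$-homomorphism $\psi\colon L^\infty(\Omega)\to\vN$. Its range commutes with $\vN\vee U$. So $(\vN\vee U,V)$ is $\nu$-continuous by Lemma~\ref{lem:commutant}. We conclude that $(\vN\vee V,U)$ is $\mu$-continuous.

For $w\in\Free_\infty$ and $h\in H$, let $P_{w,h}\in\vN$ be the characteristic function of the set of all $[e,y,g]$ with $c(w,y)=h$. On this set we have
\[h\cdot[e,y,g]=[h,y,g]=[e,wy,q(w)g].\]
Hence $T_w:=\sum_hV_hP_{w,h}$ converges strongly to a $G$-invariant partial isometry in $\vN\vee V$. It vanishes on the orthogonal complement of $L^2(\{e\}\times Y)\otimes L^2(G)$. On this subspace it is the tensor product of the Koopman operator of $w$ with the left translation operator $\lambda_{q(w)}$.

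The operators $(1\otimes M(f))T_w$, with $f\in C_0(G)$ and $w\in\Free_\infty$, generate a $G$-subalgebra $B$ of $\vN\vee V$. So $(\id_B,U)$ is $\mu$-continuous. Since $\eta$ is an invariant probability measure, this representation has a subrepresentation $(\pi,\rho)$ on $\C1_{\{e\}\times Y}\otimes L^2(G)\cong L^2(G)$, in which the generators act as $M(f)\lambda_{q(w)}$. As $q$ has dense range, we have $\pi(B)''=\Lb(L^2G)$. By Lemma~\ref{lem:closure}(1), the representation $(\id,\rho)$ of $(\K(L^2G),\Ad\rho)$ is $\mu$-continuous. Under the equivariant Morita equivalence $(L^2G,\rho)$ between $\K(L^2G)$ and $\C$, it corresponds to the trivial representation of $G$. Thus $\mu=u$ by Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{remark}
If the two functors are correspondence functors on all, possibly non-separable, algebras and commute on all of them, then the conclusion also holds for all algebras. Indeed, separability of $A$ plays no role in Lemma~\ref{lem:basic}(2), in Lemma~\ref{lem:y}, or in the proof of Theorem~\ref{thm:reduced}.
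\end{remark}

Among discrete groups, the hypothesis on $H$ in the theorem is optimal.

\begin{corollary}\label{cor:exact-groups}
A discrete group $H$ is exact if and only if some correspondence functor for $H$ commutes with an exotic correspondence functor for some group $G$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:dichotomy}. For the other, recall from \cite[\S\S3--5]{BEW-inj} that for certain groups $G$ constructed by Osajda, the maximal injective crossed product is a correspondence functor $\rtimes_\mu$ which preserves inclusions, differs from $\rtimes_r$, and satisfies $\C\rtimes_\mu G\neq C^*(G)$. Since it preserves inclusions, it differs from $\rtimes_r$ on a separable algebra. We show that it commutes with the reduced crossed product by any exact discrete group $H$.

Let $H$ act amenably on a compact metrizable space $X$, let $A$ be a $G\times H$-algebra, and put $A_1:=A\otimes C(X)$. Both $A_1$ and $A_1\rtimes_\mu G$ are $H$-equivariant $C(X)$-algebras, so their maximal and reduced crossed products by $H$ agree (\cite{AD}). The inclusion $A_1\to A_1\rtimes_rH$ therefore induces a surjection
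\[(A_1\rtimes_\mu G)\rtimes_rH=(A_1\rtimes_\mu G)\rtimes_uH\onto(A_1\rtimes_rH)\rtimes_\mu G\]
which is inverse to \eqref{eq:one-sided}. Both iterated functors preserve inclusions, so they also agree on $A\sbe A_1$.
\end{proof}

\section{The Rigidity Theorem and iterated fixed-point algebras}\label{sec:rigidity}

In this section we consider families of functors, one for each group, which we all denote by $\rtimes_\mu$. We first show that Morita compatibility is then a sufficient hypothesis. The isometry in the following proof goes back to Arveson \cite{Arveson}.

\begin{lemma}\label{lem:Morita}
A Morita compatible functor $\rtimes_\mu$ for $G$ which commutes with the crossed product by $\Z$ is a correspondence functor.
\end{lemma}
\begin{proof}
Let $\X$ be an equivariant correspondence from $A$ to $B$. It is an imprimitivity bimodule between $J:=\K(\X)$ and an ideal of $B$. So a $\mu$-continuous representation of $B$ induces a nondegenerate $\mu$-continuous representation $(\pi,U)$ of $J$, say on $\Hi$. We have to show that its extension $\bar\pi$ to $\M(J)$ pulls back to a $\mu$-continuous representation of $A$. For this we may assume that $1\in A\sbe\M(J)$. We write $\alpha$ for all the actions involved.

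By \cite[Lemma 1.4]{Kasparov} and the usual convexity argument, $J$ has an approximate unit $0=f_0\le f_1\le\cdots$ with $f_{n+1}f_n=f_n$ for which the elements $d_n:=(f_n-f_{n-1})^{1/2}$ have the following properties. The series $\sum_n\|[d_n,a]\|$ converges for all $a$ in a dense subset of $A$, and $\sum_n\|\alpha_s(d_n)-d_n\|$ converges uniformly on compact subsets of $G$. Put $d_n:=0$ for $n\le0$, and note that $d_nd_k=0$ for $|n-k|\ge2$. The formula $Tx:=(d_nx)_n$ defines an adjointable isometry $T\colon J\to\ell^2(\Z,J)$. The map $s\mapsto\alpha_s(T)$ is norm continuous, and the operators $\alpha_s(T)-T$ and $Ta-(1\otimes a)T$ are compact for all $s\in G$ and $a\in A$.

Let $D\sbe\ell^\infty(\Z,J)$ be the $G\times\Z$-algebra generated by $c_0(\Z,J)$ and the sequences $(ad_nd_{n+k})_n$ with $a\in A$ and $|k|\le1$, where $\Z$ acts by the shift. The natural representation of $R:=D\rtimes\Z$ on $\ell^2(\Z,J)$ is faithful, because it is faithful on $D$ and the dual action is unitarily implemented. Its image contains the compact operators and the tridiagonal matrices $(1\otimes a)TT^*$. Hence $TAT^*\sbe R$.

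The representation of $D$ on $\ell^2(\Z,\Hi)$ is a direct sum of pull-backs of $(\pi,U)$, so it is $\mu$-continuous. Since $\rtimes_\mu$ commutes with the crossed product by $\Z$, the representation of $R$ on $\ell^2(\Z,\Hi)$ is $\mu$-continuous too. The space $T^*R$ contains all compact operators $\ell^2(\Z,J)\to J$, and is therefore $G$-invariant. It is an equivariant imprimitivity bimodule between $T^*RT\sbe\M(J)$ and the ideal of $R$ generated by $TT^*$. It induces the representation on $\ell^2(\Z,\Hi)$ to the restriction of $(\bar\pi,U)$ to $T^*RT$, which is thus $\mu$-continuous. Since $A\sbe T^*RT$, the lemma follows.
\end{proof}

\begin{theorem}[Rigidity Theorem]\label{thm:rigidity}
Let $\mathfrak G$ be a class of locally compact groups which is closed under finite direct products and contains $\Z$ and a non-exact discrete group. Suppose that a Morita compatible crossed-product functor $\rtimes_\mu$ is given for each group in $\mathfrak G$, and that
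\begin{equation}\label{eq:product}
(A\rtimes_\mu G)\rtimes_\mu H=A\rtimes_\mu(G\times H)=(A\rtimes_\mu H)\rtimes_\mu G
\end{equation}
for all $G,H\in\mathfrak G$ and all $G\times H$-algebras $A$. Then either $\mu=u$ for all groups in $\mathfrak G$, or $\mu=r$ for all groups in $\mathfrak G$.
\end{theorem}
\begin{proof}
Any two of the functors commute. By Lemma~\ref{lem:Morita} they are correspondence functors. Fix a non-exact discrete group $H\in\mathfrak G$. By Theorem~\ref{thm:dichotomy}, all the functors are maximal if the functor for $H$ is exact, and all are reduced otherwise.
\end{proof}

\begin{example}
The theorem fails without Morita compatibility, as we can see with functors of the type introduced in \cite{BG}. Fix a countable non-amenable simple group $\Gamma$. For a discrete group $G$, define $\|\cdot\|_\mu$ by those nondegenerate covariant representations $(\pi,U)$ for which $U|_N$ is weakly contained in $\lambda_N$ for every normal subgroup $N\cong\Gamma$ of $G$. Equivalently, $A\rtimes_\mu G$ is the quotient of $A\rtimes_uG$ by the ideal generated by the sets $A\cdot\ker\lambda_N$. A non-abelian simple normal subgroup of $G\times H$ lies in one of the factors, since otherwise it would meet both trivially and hence be central. So \eqref{eq:product} holds. But $\mu=u\neq r$ for $\Free_2$, while $\C\rtimes_\mu\Gamma=C^*_r(\Gamma)\ne C^*(\Gamma)$.
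\end{example}

We now return to the problem raised in \cite{BE-Mansfield}, whose notation we use. A weakly proper $X\rtimes G$-algebra is a $G$-algebra $A$ with an equivariant nondegenerate $*$-homomorphism $C_0(X)\to\M(A)$, where $X$ is a proper $G$-space. The space $C_c(X)\cdot A$ completes to a Hilbert $A\rtimes_\mu G$-module $\F^G_\mu(A)$, which is full if $G$ acts freely on $X$. The generalized fixed-point algebra $A^G_\mu:=\K(\F^G_\mu(A))$ is a completion of the fixed-point algebra with compact supports $A^G_c$. For a coaction $(B,\delta)$ of $G$, the dense subalgebra $B_c:=\delta_{A_c(G)}(B)$ of $B$ embeds densely into each $(B\rtimes_\delta\widehat G)^G_\mu$, and $\delta$ is a \emph{$\mu$-coaction} if this embedding extends to an isomorphism $B\cong(B\rtimes_\delta\widehat G)^G_\mu$.

Every twisted action of $(G,N)$ is Morita equivalent to an action of $G/N$ by \cite{Echterhoff}. Through the Rieffel correspondence, a Morita compatible functor for $G/N$ therefore defines twisted crossed products $\rtimes_\mu(G,N)$. In items (2) and (3) below, it is part of the assertion that the actions of $G$ on $A\rtimes_uN$ and on $A_u^N$ pass to the $\mu$-completions.

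\begin{theorem}\label{thm:equivalences}
Suppose that a correspondence functor $\rtimes_\mu$ is given for every locally compact group. Then the following are equivalent, where $N\sbe G$ runs through all closed normal subgroups of all groups:
\begin{enumerate}
\item Either $\mu=u$ for all groups, or $\mu=r$ for all groups.
\item Green's decomposition \eqref{eq:Green} holds canonically for all $G$-algebras $A$.
\item For every weakly proper $X\rtimes G$-algebra $A$, the identity on $A^G_c$ extends to an isomorphism $(A^N_\mu)^{G/N}_\mu\cong A^G_\mu$.
\item For every $\mu$-coaction $(B,\delta)$ of $G$, the restriction $\delta|$ is a $\mu$-coaction of $G/N$, and Mansfield's theorem holds: there is an isomorphism $B\rtimes_{\delta|}\widehat{G/N}\cong(B\rtimes_\delta\widehat G)^N_\mu$ which is the identity on $B_c\cdot C_c(G/N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) implies (2) by \cite{Green,KW}. It implies (3) by \cite[Theorem 3.8]{BE-Mansfield}, and (4) by \cite[Theorem 4.1]{BE-Mansfield} and its proof. By Theorem~\ref{thm:rigidity}, it remains to deduce \eqref{eq:product} from each of the other items. Let $A$ be an algebra with an action $\alpha$ of $L:=G\times H$. We use the normal subgroup $G\sbe L$ to get the first equation in \eqref{eq:product}; the subgroup $H$ gives the second in the same way.

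The decomposition action of $(s,t)\in L$ on $A\rtimes_\mu G$ is $\Ad\iota_G(s)\circ(\alpha_t\rtimes G)$, where $\iota_G$ is the twist. So this twisted action is exterior equivalent to the inflation of the natural $H$-action, and (2) implies \eqref{eq:product}.

Next let $A':=A\otimes\K(L^2L)$ with the action $\alpha\otimes\Ad\rho$. Multiplication operators make it a weakly proper $L\rtimes L$-algebra. By \cite[Proposition 3.2]{BE-Mansfield} and the preceding paragraph, $\F^G_\mu(A')$ is an $H$-equivariant Morita equivalence between $(A')^G_\mu$ and $A'\rtimes_\mu G$. Hence
\[\F^H_\mu\big((A')^G_\mu\big)\otimes_{(A')^G_\mu\rtimes_\mu H}\big(\F^G_\mu(A')\rtimes_\mu H\big)\]
is an imprimitivity bimodule between $((A')^G_\mu)^H_\mu$ and $(A'\rtimes_\mu G)\rtimes_\mu H$. It is a quotient of the corresponding bimodule for the maximal norms, which is $\F^L_u(A')$ by \cite[Proposition 3.7 and Theorem 3.8]{BE-Mansfield}. Thus the Rieffel correspondence for $\F^L_u(A')$ matches the quotient $((A')^G_\mu)^H_\mu$ with $(A'\rtimes_\mu G)\rtimes_\mu H$. By definition it matches $(A')^L_\mu$ with $A'\rtimes_\mu L$. So (3), for the algebra $A'$ alone, implies $(A'\rtimes_\mu G)\rtimes_\mu H=A'\rtimes_\mu L$. Both sides are Morita compatible functors for $L$, so the same equation holds for $A$.

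Finally, assume (4). Correspondence functors admit dual coactions (\cite[Theorem 5.6]{BEW}). So Landstad duality \cite[Theorem 4.6]{BE-exotic} gives $A'\cong B\rtimes_\delta\widehat L$ for a $\mu$-coaction $\delta$ on $B:=(A')^L_\mu$. Then
\[((A')^G_\mu)^H_\mu\cong(B\rtimes_{\delta|}\widehat H)^H_\mu\cong B=(A')^L_\mu.\]
These isomorphisms are the identity on $B_c$, which is dense in $(A')^L_u$. Thus (3) holds for $A'$, and \eqref{eq:product} follows as before.
\end{proof}

We close with the consequence for the functor $\rtimes_\E$ of Baum, Guentner and Willett.

\begin{corollary}\label{cor:BGW}
Let $G$ be an exact non-amenable group and let $H$ be a non-exact discrete group. Then there is a $G\times H$-algebra $A$ for which the canonical surjection
\[(A\rtimes_\E G)\rtimes_\E H\onto A\rtimes_\E(G\times H)\]
is not injective.
\end{corollary}
\begin{proof}
By \cite[\S8]{BEW} we may replace $\rtimes_\E$ by the smallest exact correspondence functor, since the two agree on separable algebras. For $G$ this functor is $\rtimes_r$, which differs from $\rtimes_u$. A composition of exact correspondence functors is an exact correspondence functor for the product group. Together with \eqref{eq:one-sided}, this gives surjections
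\[(A\rtimes_rG)\rtimes_\E H\onto(A\rtimes_\E H)\rtimes_rG\onto A\rtimes_\E(G\times H).\]
If the first one were always injective, Theorem~\ref{thm:dichotomy} would give $r=u$ for $G$.
\end{proof}

\begin{remark}
No other choice of functors avoids this difficulty. The Baum--Connes conjecture with coefficients fails for the reduced crossed product (\cite{HLS}). It also fails for the maximal crossed product, for instance for $\mathrm{SL}_3(\Z)$, because of the Kazhdan projection. By Theorem~\ref{thm:rigidity}, no Morita compatible family can therefore satisfy both \eqref{eq:product} and the conjecture for all countable groups.

Our proof of Theorem~\ref{thm:rigidity} needs a non-exact group in $\mathfrak G$, and we do not know whether there is an exotic family satisfying \eqref{eq:product} on the class of exact groups alone. By Lemma~\ref{lem:Morita} and Theorem~\ref{thm:reduced}, all functors in such a Morita compatible family would have to be exact.
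\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Amenability and exactness for dynamical systems and their $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{ABES} P. Antonini, A. Buss, A. Engel and T. Siebenand, \emph{Strong Novikov conjecture for low degree cohomology and exotic group $C^*$-algebras}, arXiv:1905.07730.

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977).

\bibitem{BGW} P. Baum, E. Guentner and R. Willett, \emph{Expanders, exact crossed products, and the Baum--Connes conjecture}, Ann. K-Theory \textbf{1} (2016).

\bibitem{BHI} L. Bowen, D. Hoff and A. Ioana, \emph{von Neumann's problem and extensions of non-amenable equivalence relations}, Groups Geom. Dyn. \textbf{12} (2018); arXiv:1509.01723.

\bibitem{BG} N. P. Brown and E. Guentner, \emph{New $C^*$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013).

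\bibitem{BE-exotic} A. Buss and S. Echterhoff, \emph{Universal and exotic generalized fixed-point algebras for weakly proper actions and duality}, Indiana Univ. Math. J. \textbf{63} (2014).

\bibitem{BE-Mansfield} A. Buss and S. Echterhoff, \emph{Weakly proper group actions, Mansfield's imprimitivity and twisted Landstad duality}, Trans. Amer. Math. Soc. \textbf{368} (2016). We use the numbering of the arXiv version.

\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, \emph{Exotic crossed products and the Baum--Connes conjecture}, J. Reine Angew. Math. \textbf{740} (2018); arXiv:1409.4332.

\bibitem{BEW-survey} A. Buss, S. Echterhoff and R. Willett, \emph{Exotic crossed products}, arXiv:1510.02556.

\bibitem{BEW-min} A. Buss, S. Echterhoff and R. Willett, \emph{The minimal exact crossed product}, Doc. Math. \textbf{23} (2018); arXiv:1804.02725.

\bibitem{BEW-inj} A. Buss, S. Echterhoff and R. Willett, \emph{The maximal injective crossed product}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1808.06804.

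\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981).

\bibitem{Echterhoff} S. Echterhoff, \emph{Morita equivalent twisted actions and a new version of the Packer--Raeburn stabilization trick}, J. London Math. Soc. (2) \textbf{50} (1994).

\bibitem{Elek} G. Elek, \emph{Uniform local amenability implies Property A}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1912.00806.

\bibitem{GL} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. \textbf{177} (2009).

\bibitem{Green} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978).

\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).

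\bibitem{HR} N. Higson and J. Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000).

\bibitem{KLQ} S. Kaliszewski, M. B. Landstad and J. Quigg, \emph{Exotic group $C^*$-algebras in noncommutative duality}, New York J. Math. \textbf{19} (2013).

\bibitem{KQ} S. Kaliszewski and J. Quigg, \emph{Mansfield's imprimitivity theorem for full crossed products}, Trans. Amer. Math. Soc. \textbf{357} (2005).

\bibitem{Kasparov} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).

\bibitem{KW} E. Kirchberg and S. Wassermann, \emph{Permanence properties of $C^*$-exact groups}, Doc. Math. \textbf{4} (1999).

\bibitem{KSSS} J. Krajczok, E. Samei, T. Siebenand and A. Skalski, \emph{Crossed product functors associated to $\ell^p$-pseudofunctions}, arXiv:2604.26345.

\bibitem{Mansfield} K. Mansfield, \emph{Induced representations of crossed products by coactions}, J. Funct. Anal. \textbf{97} (1991).

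\bibitem{Okayasu} R. Okayasu, \emph{Free group $C^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014).

\bibitem{Osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020).

\bibitem{Ozawa} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000).

\end{thebibliography}
\end{document}
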